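\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cH{\mathcal H}
\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cP{\mathcal P}\def\cR{\mathcal R}
\def\cS{\mathcal S}\def\E{\mathbb E}\def\T{\mathbb T}\def\prob{\mathbb P}
\def\tr{{\rm tr}}\def\op{{\rm op}}\def\gap{{\rm gap}}\def\one{{\bf 1}}
\def\bX{\overline X}\def\<{\langle}\def\>{\rangle}

\title{Relaxing Graph Matching:\\ Tight and Tractable at Constant Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graph matching is commonly attacked by replacing permutations with doubly stochastic matrices. The convex relaxations obtained in this way can be solved, but are not tight. The indefinite ones can be tight, but come with no guarantee for local search. For two $n\times n$ Gaussian matrices that differ by a hidden permutation and by noise of relative size $\sigma$, published guarantees over the Birkhoff polytope require $\sigma=o(n^{-1/2})$.

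We show that one relaxation can be both tight and tractable, provided edges are compared through a nonlinear affinity. For every fixed $\sigma<1/4$, the hidden permutation is the unique maximizer of an explicit quadratic function on the Birkhoff polytope. All other stationary points lie within $O(n^{-1/2})$ of the barycenter, and projected gradient ascent finds the permutation in $O(\log n)$ iterations. For $\sigma\le c/\sqrt{\log n}$ we give a relaxation with \emph{no other stationary point}, so that every initialization succeeds.

The results hold for general edge weights, with $1/\sigma^2$ replaced by a $\chi^2$-divergence. They do not cover the least-squares relaxation, whose behavior at these noise levels remains open.
\end{abstract}

\section{Introduction}

\subsection{Background}

We observe two weighted graphs on $[n]$, given by symmetric matrices $A$ and $B$. In the Gaussian Wigner model there is an unknown permutation $\pi^*$, with matrix $\Pi^*$, such that
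\begin{equation}\label{eq:gauss}
B_{\pi^*(i)\pi^*(j)}=A_{ij}+\sigma Z_{ij},\qquad i<j,
\end{equation}
where the $A_{ij}$ and $Z_{ij}$ are independent standard normals. The goal is to recover $\pi^*$.

The usual formulation is the quadratic assignment problem \cite{Law}. One chooses an affinity $k(x,y)$ between edge weights, and maximizes $\<X,\cM X\>$ over permutation matrices $X$, where
\begin{equation}\label{eq:M}
(\cM X)_{ia}=\frac1n\sum_{j\ne i}\sum_{b\ne a}k(A_{ij},B_{ab})\,X_{jb}.
\end{equation}
Permutations are then relaxed to the Birkhoff polytope $\cB$ of doubly stochastic matrices. All permutation matrices have the same Frobenius norm, so every $\kappa$ gives a relaxation, with objective
\begin{equation}\label{eq:f}
f_\kappa(X)=\frac12\<X,\cM X\>-\frac\kappa2\|X\|^2 .
\end{equation}
Many practical methods run a local search on such a function \cite{LHS,ZBV,FAQ,DML}.

The available theory is much less encouraging. Lyzinski et al.\ \cite{Lyz} showed, for correlated Bernoulli graphs, that the indefinite relaxation is tight while the convex relaxation $\min_{X\in\cB}\|AX-XB\|$ is not. The former belongs to an NP-hard class of problems. For the latter, recovery in model \eqref{eq:gauss} has been established for $\sigma=o(n^{-1/2}/\log^4n)$ \cite{MVVW}, and the minimizer is far from $\Pi^*$ once $\sigma\ge n^{-1/2+\varepsilon}$ \cite{VWM}. Fan, Mao, Wu and Xu \cite{FMWX} reach $\sigma=O(1/\log n)$ by discarding the nonnegativity constraints and rounding. These results leave a basic question unanswered:
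\begin{quote}
\emph{Is there a relaxation over the Birkhoff polytope that is tight, and that local search can solve, when the noise does not vanish?}
\end{quote}

To see the obstacle, take the linear affinity $k(x,y)=xy$, normalized to unit variance. Then $\cM$ is a tensor product of two Wigner matrices, and its spectrum fills $[-4,4]$. The Rayleigh quotient of $\Pi^*$ is at most about $1$. A value of $\kappa$ that keeps $\Pi^*$ stationary therefore leaves order $n^2$ directions of positive curvature.

\subsection{Main results}

A nonlinear affinity removes this obstacle. We show that $\cM$ is a rank-one spike in the direction $\Pi^*$, plus an operator of norm at most $4+o(1)$, for every normalized affinity. The height of the spike does depend on the affinity, and can be brought arbitrarily close to $1/\sigma$. When $\kappa$ lies between $4$ and this height, the objective has a single direction of positive curvature.

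Let $\bX$ be the barycenter of $\cB$, whose entries all equal $1/n$. Define the centered objective
\[
g_\kappa(X)=f_\kappa(X-\bX).
\]
It differs from $f_\kappa$ by an affine function. The next two statements are the Gaussian cases of Theorems \ref{thm:const} and \ref{thm:global}.

\begin{thm}[Constant noise]\label{thm:A}
Fix $0<\sigma<1/4$ in model \eqref{eq:gauss}. There are a step function $k$ and a number $\kappa$, depending only on $\sigma$, such that the following hold with probability tending to one.

The unique maximizer of $g_\kappa$ over $\cB$ is $\Pi^*$. Every other stationary point is within Frobenius distance $O(n^{-1/2})$ of $\bX$. Projected gradient ascent, run from two opposite random perturbations of $\bX$, recovers $\Pi^*$ in $O(\log n)$ iterations.
\end{thm}

The diameter of $\cB$ is $\sqrt{2n}$, so the exceptional region is very small. At lower noise it can be removed.

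\begin{thm}[Arbitrary initialization]\label{thm:B}
There is a constant $c>0$ such that, if $\sigma\le c/\sqrt{\log n}$, one can choose $k$ and $\kappa$ explicitly so that, with probability tending to one, $\Pi^*$ is the only stationary point of $f_\kappa$ on $\cB$. The Frank--Wolfe algorithm recovers it in polynomially many iterations from every starting point.
\end{thm}

\begin{remark}
Both theorems exceed the noise level $1/\log n$ of \cite{FMWX}, which is the largest we know of for a relaxation of this problem. They also give more than recovery after rounding: the optimum is the permutation itself.
\end{remark}

\begin{remark}\label{rem:limits}
We answer the question above by choosing the objective. We do not settle whether the least-squares minimizer is diagonally dominant at such noise levels, a problem posed in \cite{FMWX,MVVW}. Nor do we enlarge the range of polynomial-time recovery, since the algorithm of \cite{DL}, which is not a relaxation, handles every fixed $\sigma$.
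\end{remark}

\subsection{Extensions and applications}

\noindent{\bf General weights.} The proofs use only that distinct edges are independent. The role of $1/\sigma^2$ is played by the $\chi^2$-divergence between the law of a matched pair of weights and that of an unmatched pair.

\medskip\noindent{\bf Partial matchings.} If rows and columns are allowed to sum to less than one, there is no spurious local maximum even at constant noise.

\medskip\noindent{\bf Colored edges.} With $r$ edge colors, it suffices that a fraction of order $r^{-1/2}$ of the colors survive the noise.

\medskip\noindent{\bf Unweighted graphs.} For binary weights the only affinity is the linear one. Our positive results do not apply, and Section \ref{sec:lower} explains why.

\subsection{Organization and contributions}

\begin{enumerate}
\item Section \ref{sec:main} describes the spectrum of $\cM$ and states the two main theorems for general weights.
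\item Section \ref{sec:lower} shows that the signal-to-noise condition is within a factor of two of what this landscape requires.
\item Section \ref{sec:other} treats partial matchings, colored edges and path following.
\end{enumerate}
Section \ref{sec:related} reviews earlier work. Sections \ref{sec:proof1} and \ref{sec:proof2} prove the main theorems, and the appendices contain the remaining proofs.

\section{Related work}\label{sec:related}

The least-squares relaxation is studied in \cite{ABK,Lyz,AT,VWM,MVVW}. Aligning the leading eigenvectors of $A$ and $B$ works only up to $\sigma\approx n^{-7/6}$ \cite{GLM}. The projected power method has guarantees when it is given a good initial matching \cite{ABT}.

Nonlinear affinities are standard in computer vision \cite{GR,LH,LHS}. Leordeanu and Hebert \cite{LH} proposed that correct assignments should dominate the spectrum of the affinity matrix, and Proposition \ref{prop:spike} is a rigorous version of this picture after centering. The family \eqref{eq:f} underlies the convex-to-concave method of \cite{DML}, which follows \cite{ZBV}. Nonlinear statistics of the weights also drive the degree profiles of \cite{DMWX}, and the gradient of $f_\kappa$ at $\bX$ is a statistic of that kind. Recovery at constant noise by methods other than relaxation is established in \cite{MRT,DL}.

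A sum of tensor products of random matrices with one large eigenvalue is familiar from quantum expanders \cite{Has,Pis}. Our matrices are non-Gaussian functions of shared edge weights, so we argue directly. We compare moments with those of a scalar random matrix, an idea used for inhomogeneous matrices in \cite{BvH}. Entrywise bounds come from a leave-one-out argument, as in \cite{JM,AFWZ}. Excluding stationary points by an explicit test direction is common in low-rank optimization \cite{GJZ}.

\section{Main results: landscape theorems}\label{sec:main}

\subsection{General notations}

For a matrix $X$, we write $\|X\|$ for the Frobenius norm, $\|X\|_1=\sum|X_{ia}|$ and $|X|_\infty=\max|X_{ia}|$. Operator norms are denoted by $\|\cdot\|_\op$. The all-ones vector is $\one$, and $J=\one\one^{\sf T}$. The space of matrices with zero row and column sums is $\T$. The orthogonal projection onto it is $\cP X=(I-\bX)X(I-\bX)$.

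For a function $h$ on a compact convex set $\cC$, put
\[
\gap(X)=\max_{X'\in\cC}\<\nabla h(X),X'-X\>.
\]
The point $X$ is \emph{stationary} if $\gap(X)=0$. The letters $c,C$ denote positive constants that may change from line to line, and $n$ is always assumed large.

\subsection{Preliminaries}

In the general model, the pairs $(A_{ij},B_{\pi^*(i)\pi^*(j)})$, $i<j$, are i.i.d.\ with a law $\mu$ on $\mathbb R^2$ whose marginals are $\mu_1,\mu_2$. All our constructions commute with relabeling. In the proofs we therefore take $\Pi^*=I$.

\begin{definition}
An \emph{affinity} is a bounded measurable function $k$ such that, for all $x,y$,
\[
\int k(x',y)\,\mu_1(dx')=\int k(x,y')\,\mu_2(dy')=0,\qquad \iint k^2\,d\mu_1d\mu_2=1 .
\]
Its \emph{signal-to-noise ratio} is $\theta=\int k\,d\mu$. We set $K=\sup|k|\ge1$, and let $\beta\le1$ be the norm of $k$ as an integral operator from $L^2(\mu_2)$ to $L^2(\mu_1)$.
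\end{definition}

The centering changes the assignment objective only by a constant. By Cauchy--Schwarz, $\theta^2\le\chi^2(\mu\|\mu_1\otimes\mu_2)$. Step functions come arbitrarily close to this bound (Appendix \ref{app:gauss}).

We use two known estimates. The first combines \cite{Vu} with Talagrand's concentration inequality \cite{Tal}.

\begin{lemma}\label{lem:wigner}
Let $G$ be symmetric, with zero diagonal and independent centered entries above it, of variance $1/n$ and bounded by $2n^{1/5}/\sqrt n$. Then $\big\|\|G\|_\op\big\|_{L^p}\le2+o(1)$, uniformly for $p\le\log^3n$.
\end{lemma}

The second combines the inequality of \cite{GLZ} with the decoupling theorem of \cite{dPM}.

\begin{lemma}\label{lem:ustat}
Let $\omega_e$ be independent random variables. For $e\ne f$, let $h_{ef}(\omega_e,\omega_f)$ be bounded and centered in each argument. Define
\begin{align*}
a_1^2&=\sum\E h_{ef}^2,\qquad a_4=\max\|h_{ef}\|_\infty,\\
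a_2&=\sup\Big\{\sum\E\,h_{ef}\,u_e(\omega_e)v_f(\omega_f):\ \sum\E u_e^2\le1,\ \sum\E v_f^2\le1\Big\},\\
a_3^2&=\max\Big\{\sup_{e,x}\sum_f\E h_{ef}(x,\omega_f)^2,\ \sup_{f,y}\sum_e\E h_{ef}(\omega_e,y)^2\Big\}.
\end{align*}
For $t\ge1$, with probability at least $1-Ce^{-t}$, we have $|\sum h_{ef}|\le C(a_1\sqrt t+a_2t+a_3t^{3/2}+a_4t^2)$.
\end{lemma}

With $\Pi^*=I$, let $\cN$ be the operator obtained from \eqref{eq:M} by deleting the terms with $\{i,j\}=\{a,b\}$. Define $\cR$ and $\cE$ by
\begin{equation}\label{eq:decomp}
\cM X=\frac\theta n\,\tr(X)\,I+\cR X,\qquad \cR=\cN+\cE .
\end{equation}
All these operators are self-adjoint.

\begin{propo}[Spike and bulk]\label{prop:spike}
Assume $K\le n^{1/5}$ and fix $\eta>0$. With probability at least $1-n^{-6}$:
\begin{enumerate}
\item[$(i)$] $\|\cN\|_\op\le4+\eta$.
\item[$(ii)$] $\|\cE\|_\op\le CK/\sqrt n$, and $\|\cE X\|\le CK|X|_\infty$ for all $X$.
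\item[$(iii)$] $|\cN J|_\infty\le C(\sqrt{\log n}+\beta\log n)$.
\item[$(iv)$] $|\cR I|_\infty+|\cR\bX|_\infty\le n^{-1/4}$.
\end{enumerate}
The constant $C$ is absolute.
\end{propo}

The proof is in Section \ref{sec:spike}.

\subsection{Statement of main theorems}

\subsubsection{Constant noise}

Let $\Gamma$ have i.i.d.\ standard normal entries, independent of the data. Consider the two runs
\begin{equation}\label{eq:pga}
X_0^\pm=\bX\pm n^{-5}\cP\Gamma,\qquad
X^\pm_{t+1}={\rm Proj}_{\cB}\Big(X_t^\pm+\frac1{2\theta}\nabla g_\kappa(X_t^\pm)\Big).
\end{equation}

\begin{thm}\label{thm:const}
Fix $\mu$, an affinity with $\theta>4$, and $\kappa\in(4,\theta)$. There is $C=C(\theta,\kappa)$ such that, with probability at least $1-2/n$:
\begin{enumerate}
\item[$(a)$] $\Pi^*$ is the unique maximizer of $g_\kappa$ over $\cB$.
\item[$(b)$] Every stationary point $X\notin\{\bX,\Pi^*\}$ satisfies $\<X,\Pi^*\><1$ and $\|X-\bX\|\le C/\sqrt n$.
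\item[$(c)$] For all $t\ge C\log n$, whichever of $X_t^+$ and $X_t^-$ has the larger value of $g_\kappa$ is within $1/n$ of $\Pi^*$ in $\|\cdot\|_1$.
\end{enumerate}
\end{thm}

A suitable affinity exists whenever $\chi^2(\mu\|\mu_1\otimes\mu_2)>16$. For a step function, each iteration costs a bounded number of matrix products and one convex projection.

\subsubsection{Arbitrary initialization}

Here $\mu$ and $k$ may depend on $n$.

\begin{thm}\label{thm:global}
There is an absolute constant $C_0$ with the following property. Suppose $K\le n^{1/5}$. With probability at least $1-n^{-5}$, for every $\kappa$ with
\begin{equation}\label{eq:window}
C_0\big(\sqrt{\log n}+\beta\log n\big)\le\kappa\le\theta-1
\end{equation}
and every $X\in\cB$, the function $f_\kappa$ satisfies
\begin{equation}\label{eq:gap}
\gap(X)\ge\min\Big\{\frac1{64n},\ \frac{n-\<X,\Pi^*\>}4\Big\}.
\end{equation}
In particular $\Pi^*$ is the only stationary point. From any start, Frank--Wolfe with exact line search reaches a point with $\gap(X)<1/(64n)$ in $O(\theta^2n^4)$ iterations. Rounding the entries of that point to the nearest integer gives $\Pi^*$.
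\end{thm}

\section{Lower bound on the signal-to-noise ratio}\label{sec:lower}

Theorem \ref{thm:const} needs $\kappa$ to lie above the bulk of the spectrum and below $\theta$. The bulk cannot be made much smaller.

\begin{propo}\label{prop:edge}
Fix $\mu$, an affinity, and $b<2$. There is $c>0$ such that, with probability tending to one, $\cM$ has at least $cn^2$ eigenvalues above $b$. If $k$ has rank one, the same holds for every $b<4$.
\end{propo}

Thus the constant $4$ in Proposition \ref{prop:spike} is attained. For $\theta<2$ and any fixed $\kappa$, either $\Pi^*$ is not stationary or the Hessian has order $n^2$ positive eigenvalues. On a symmetric domain we can show that this does destroy the landscape. Let
\[
\cB_\pm=\Big\{X:\ \sum_a|X_{ia}|\le1\text{ for all }i,\ \ \sum_i|X_{ia}|\le1\text{ for all }a\Big\}.
\]

\begin{thm}\label{thm:signed}
Fix $\mu$, an affinity and $\kappa$. Consider the event that the stationary points of $f_\kappa$ on $\cB_\pm$ are exactly $0$, $\Pi^*$ and $-\Pi^*$. Its probability tends to one if $4<\kappa<\theta$. It tends to zero if $\theta<2$.
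\end{thm}

In model \eqref{eq:gauss}, this landscape is therefore attainable for $\sigma<1/4$, and unattainable with any fixed affinity for $\sigma>1/2$. For binary weights $\theta\le1$, so it is never attainable. Both results are proved in Appendix \ref{app:lower}.

\section{Other applications}\label{sec:other}

\subsection{Partial matchings}

Let $\cB_\le$ consist of the nonnegative matrices in $\cB_\pm$. This is the domain obtained by adding slack variables, as in \cite{GR}.

\begin{thm}\label{thm:partial}
Fix $\mu$, an affinity and $4<\kappa<\theta$. With probability tending to one, the stationary points of $f_\kappa$ on $\cB_\le$ are $0$ and $\Pi^*$, and $\Pi^*$ is the only local maximizer.
\end{thm}

The proof is given after Lemma \ref{lem:ascent}.

\subsection{Colored edges}

Color the edges of the complete graph uniformly with $r$ colors. In the second graph, keep each color with probability $s$ and resample it otherwise. The affinity $k(x,y)=(r1_{x=y}-1)/\sqrt{r-1}$ has
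\[
\theta=s\sqrt{r-1},\qquad K=\sqrt{r-1},\qquad\beta=(r-1)^{-1/2}.
\]
Theorem \ref{thm:const} applies for fixed $r,s$ with $s^2(r-1)>16$. Theorem \ref{thm:global} applies if $s^2r\ge C\log n$ and $r\le n^{2/5}$. With $O(\log n)$ colors, the landscape has a single stationary point even if $99\%$ of the edges are recolored.

\subsection{Path following}

Convex-to-concave methods track a local optimum of $f_\kappa$ while $\kappa$ decreases. Under Theorem \ref{thm:global}, any such method is at $\Pi^*$ as soon as it computes a stationary point in the window \eqref{eq:window}. It can then stay there, because $\Pi^*$ is a strict local maximizer for all $\kappa\le\theta-1$. Indeed $\nabla f_\kappa(I)=(\theta-\kappa)I+\cR I$ and $\|X-I\|_1=2(n-\tr X)$ on $\cB$. By Proposition \ref{prop:spike}$(iv)$, $\<\nabla f_\kappa(I),X-I\>\le-\|X-I\|_1/4$.

\section{Proof of Theorem \ref{thm:const} (constant noise)}\label{sec:proof1}

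\subsection{Outline of the proof}

Write a displacement from the barycenter as $U=\alpha W+D$, where $W=I-\bX$ and $D$ has zero trace. By Proposition \ref{prop:spike}, the objective is convex along $W$ and concave along $D$. The two parts are coupled by the term $\<\cR W,D\>$.

For small positive $\alpha$ we move in the direction $\alpha W-D$, which cancels the coupling exactly. For large $\alpha$ we move toward $I$, and the coupling is negligible because $\cR W$ has small entries. Negative $\alpha$ is confined by the constraint $\tr X\ge0$.

\subsection{Technical steps}

Put $\cH=\cM-\kappa$ and $\cS=\kappa-\cR$, so that
\begin{equation}\label{eq:H}
\<U,\cH U\>=\frac\theta n(\tr U)^2-\<U,\cS U\>.
\end{equation}
The following deterministic conditions are used throughout, with some $\delta\in(0,1]$:
\begin{equation}\label{eq:cond}
\|\cR\|_\op+\delta\le\kappa\le\theta-\delta,\qquad
|\cR I|_\infty+|\cR\bX|_\infty\le\frac\delta{100},\qquad\frac\theta n\le\frac\delta{100}.
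\end{equation}
They imply $\cS\succeq\delta$ and $-2\theta\preceq\cH\preceq\theta$. If $4<\kappa<\theta$ are fixed, Proposition \ref{prop:spike} gives \eqref{eq:cond} with probability at least $1-n^{-6}$, for some $\delta=\delta(\theta,\kappa)$.

\begin{lemma}[Ascent directions]\label{lem:ascent}
Assume \eqref{eq:cond}. Let $(X_\circ,\cC)$ be $(\bX,\cB)$ or $(0,\cB_\pm)$. Put $W=I-X_\circ$, $N=\tr W$ and $h(X)=f_\kappa(X-X_\circ)$. For $X\in\cC$ write $U=X-X_\circ=\alpha W+D$ with $\tr D=0$. Then $\<W,\cH W\>\ge3\delta N/4$, and:
\begin{enumerate}
\item[$(a)$] If $0\le\alpha\le1/2$, the direction $\Delta=X_\circ+2\alpha W-X$ satisfies
\[\<\nabla h(X),\Delta\>\ge\tfrac34\delta\|U\|^2,\qquad\|\Delta\|=\|U\|.\]
\item[$(b)$] If $\alpha\ge1/2$, the direction $\Delta=I-X$ satisfies
\[\<\nabla h(X),\Delta\>\ge\tfrac14\delta N(1-\alpha),\qquad\|\Delta\|^2\le2\|\Delta\|_1\le4N(1-\alpha).\]
\end{enumerate}
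In both cases $X+\Delta$ lies on the segment from $X_\circ$ to $I$.
\end{lemma}

\begin{proof}
For both choices of $X_\circ$ we have $\|W\|^2=N$, $\|W\|_1\le2N$, $\<W,D\>=0$ and $|\cR W|_\infty\le\delta/100$. Hence
\[
\<W,\cH W\>\ge N\Big(\theta-\frac\theta n-\kappa-\frac{2\delta}{100}\Big)\ge\frac34\delta N,
\qquad\<D,\cH D\>\le-\delta\|D\|^2 .
\]
Recall that $\nabla h(X)=\cH U$. In case $(a)$ we have $\Delta=\alpha W-D$, so
\[
\<\cH U,\Delta\>=\alpha^2\<W,\cH W\>-\<D,\cH D\>\ge\tfrac34\delta\|U\|^2 .
\]
In case $(b)$, the row constraints give $\sum_{a\ne i}|X_{ia}|\le1-X_{ii}$. Thus $\|\Delta\|_1\le2(n-\tr X)=2N(1-\alpha)$, and also $|\Delta|_\infty\le2$. Since $\Delta=(1-\alpha)W-D$, we get $\|D\|_1\le4N(1-\alpha)$. Therefore
\[
|\<W,\cH D\>|=|\<\cR W,D\>|\le\frac{4\delta}{100}N(1-\alpha).
\]
The claim follows from
\[
\<\cH U,\Delta\>=\alpha(1-\alpha)\<W,\cH W\>+(1-2\alpha)\<W,\cH D\>-\<D,\cH D\>.\qedhere
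\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partial}]
Apply the lemma with $X_\circ=0$. On $\cB_\le$ we have $\alpha\ge0$, and both directions are feasible. So every stationary point is $0$ or $I$. The origin is stationary, but $f_\kappa(tI)>0$ for $t>0$, so it is not a local maximizer. The maximum is therefore attained at $I$.
\end{proof}

We now prove Theorem \ref{thm:const}, using the lemma with $X_\circ=\bX$. Write $g=g_\kappa$. Constants may depend on $\theta$ and $\kappa$.

\medskip\noindent$\bullet$ \emph{Stationary points.}
By the lemma, a stationary point with $\alpha\ge0$ is $\bX$ or $I$. If $\alpha<0$, then $-1\le\tr U<0$, because $\tr X\ge0$. By \eqref{eq:H},
\begin{equation}\label{eq:neg}
2g(X)\le\theta/n-\delta\|U\|^2\qquad\text{whenever }\alpha<0 .
\end{equation}
At a stationary point, the direction $-U$ gives $2g(X)=\<\cH U,U\>\ge0$. Hence $\|U\|^2\le\theta/(\delta n)$, which proves $(b)$. The maximizers of $g$ are stationary and $g(I)\ge3\delta N/8$, so $(a)$ follows.

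\medskip\noindent$\bullet$ \emph{Leaving the barycenter.}
The restriction of $\cP\cH$ to $\T$ is self-adjoint. Its top eigenvalue lies in $[3\delta/4,\theta]$; let $V$ be a corresponding unit eigenvector. The other eigenvalues lie in $[-2\theta,0)$, since $\cH$ is negative definite on traceless matrices.

Put $U_0=n^{-5}\cP\Gamma$. With probability at least $1-1/n$, we have $\|U_0\|\le2n^{-4}$ and $|\<U_0,V\>|\ge n^{-6}$. Consider the linear iteration $U_{t+1}=U_t+\cP\cH U_t/(2\theta)$. The component along $V$ is multiplied at each step by a factor in $[1+c,3/2]$. The orthogonal component does not grow.

Let $t_0\le C\log n$ be the first time that $|\<U_t,V\>|\ge n^{-2}$. Up to that time $\|U_t\|\le2n^{-2}$, so $\bX\pm U_t\in\cB$, and these are exactly the iterates \eqref{eq:pga}. At time $t_0$,
\[
2g(X_{t_0}^\pm)\ge\tfrac34\delta n^{-4}-8\theta n^{-8}\ge2n^{-5}.
\]
By \eqref{eq:H}, $g>0$ forces $\alpha\neq0$. So one run has $\alpha>0$ at time $t_0$, and the other has $\alpha<0$.

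\medskip\noindent$\bullet$ \emph{Convergence.}
Let $X'$ be the iterate following $X$. It maximizes $\<\nabla g(X),Y-X\>-\theta\|Y-X\|^2$ over $Y\in\cB$. This concave function of $Y$ vanishes at $X$, and is a lower bound for $g(Y)-g(X)$. Thus $g\ge g(X)$ on the whole segment from $X$ to $X'$. In particular, after time $t_0$ the sign of $\alpha$ never changes. By \eqref{eq:neg}, the run with $\alpha<0$ always has $g\le\theta/(2n)$.

For the other run, take $Y=X+\frac\delta{32\theta}\Delta$, with $\Delta$ from Lemma \ref{lem:ascent}. This gives
\begin{equation}\label{eq:gain}
g(X')-g(X)\ge\begin{cases}c\|U\|^2&\text{if }\alpha\le1/2,\\ cN(1-\alpha)&\text{if }\alpha\ge1/2.\end{cases}
\end{equation}
In the first case $g$ is multiplied by at least $1+c$, because $g(X)\le\theta\|U\|^2/2$. In the second case, expanding $g$ at $I$ gives
\[
g(I)-g(X)\le|\cH W|_\infty\|I-X\|_1+\theta\|I-X\|^2\le CN(1-\alpha),
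\]
so $g(I)-g$ is multiplied by at most $1-c$.

Since $n^{-5}\le g\le g(I)\le\theta n$, after $C\log n$ steps we have $g(I)-g\le n^{-3}$. From then on each step gains at most $n^{-3}$, while $g\ge cn$. By \eqref{eq:gain} this forces $\alpha>1/2$ and $N(1-\alpha)\le Cn^{-3}$. Hence $\|X-I\|_1\le1/n$, which proves $(c)$.\qed

\subsection{Proof of Proposition \ref{prop:spike} (spike and bulk)}\label{sec:spike}

For an edge $e$ of the complete graph let $\omega_e=(A_e,B_e)$. For distinct edges put $k_{ef}=k(A_e,B_f)$. We compare products of the $k_{ef}$ with products of scalar variables.

Let $\tau=2K$. Let the $\xi_e$ be i.i.d., equal to $\tau$ with probability $1/(1+\tau^2)$ and to $-1/\tau$ otherwise. Then $\E\xi=0$ and $\E\xi^2=1$. For $m\ge3$,
\begin{equation}\label{eq:xi}
\E\xi^m\ge\frac{\tau^m-\tau^{m-4}}{1+\tau^2}=\tau^{m-2}(1-\tau^{-2})\ge K^{m-2}.
\end{equation}
In particular every monomial in the $\xi_e$ has nonnegative expectation. Let $G$ be the symmetric matrix with zero diagonal and $G_{ij}=\xi_{\{i,j\}}/\sqrt n$. It satisfies Lemma \ref{lem:wigner}.

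\begin{lemma}[Scalar comparison]\label{lem:compare}
Let $F$ be a polynomial in the $k_{ef}$. Form $\overline F$ by replacing each $k_{ef}$ with $\xi_e\xi_f$, replacing each coefficient with a number at least its absolute value, and adding any monomials with nonnegative coefficients. Then $|\E F^q|\le\E\overline F^q$ for every integer $q\ge1$.
\end{lemma}

\begin{proof}
It is enough to show that $|\E\prod_sk_{e_sf_s}|\le\prod_e\E\xi^{m_e}$, where $m_e$ counts the factors involving $e$ and the product is over edges with $m_e\ge1$. If some $m_e=1$, integration over $\omega_e$ gives zero, because $k$ is centered in each argument.

Otherwise, for each $e$, mark all but two of the factors involving $e$. At most $\sum_e(m_e-2)$ factors are marked, and each is bounded by $K$. Every $\omega_e$ enters at most two unmarked factors. Finner's inequality \cite{Fin} states that, for functions $h_s$ of independent variables, each variable entering at most two of them, $\E\prod|h_s|\le\prod\|h_s\|_{L^2}$. Here every $L^2$ norm equals one. The expectation is thus at most $\prod_eK^{m_e-2}$ in absolute value, and \eqref{eq:xi} completes the proof.
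\end{proof}

\noindent$\bullet$ \emph{Part $(i)$.}
Each nonzero entry of $\cN$ has the form $k_{\{i,j\}\{a,b\}}/n$, and the substitution turns it into $G_{ij}G_{ab}$. Hence, for $q=\lceil\log^2n\rceil$,
\[
\E\|\cN\|_\op^{2q}\le\E\,{\rm Tr}\,\cN^{2q}\le\E(\tr\,G^{2q})^2\le n^2(4+o(1))^{2q}.
\]
Markov's inequality gives $(i)$, with failure probability below $n^{-10}$.

\medskip\noindent$\bullet$ \emph{Part $(ii)$.}
The operator $\cE$ preserves diagonal and off-diagonal matrices. On the diagonal it acts by the matrix $(T-\theta I)/n$, where $T_{ii}=0$ and $T_{ij}=k(A_{ij},B_{ij})-\theta$. The entries of $T$ are independent, centered and bounded by $2K$, so $\|T\|_\op\le CK\sqrt n$ with probability at least $1-e^{-n}$. Off the diagonal, $(\cE X)_{ij}=k(A_{ij},B_{ij})X_{ji}/n$. Both bounds follow.

\medskip\noindent$\bullet$ \emph{Part $(iii)$.}
We have $(\cN J)_{ia}=\sum_{e\ne f}h_{ef}$ with $h_{ef}=k_{ef}1_{i\in e}1_{a\in f}/n$. Fewer than $n$ edges contain a given vertex. So in Lemma \ref{lem:ustat} we have $a_1\le1$, $a_2\le\beta$, $a_3\le K/\sqrt n$ and $a_4\le K/n$. Take $t=10\log n$ and a union bound over $i,a$.

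\medskip\noindent$\bullet$ \emph{Part $(iv)$.}
The entry $(\cM I)_{ia}=n^{-1}\sum_{j\ne i,a}k(A_{ij},B_{aj})$ is a sum of independent terms. Its mean is $0$ if $i\ne a$, and $\theta(1-1/n)$ if $i=a$. Hoeffding's inequality gives $|\cR I|_\infty\le CK\sqrt{(\log n)/n}$, with failure probability below $n^{-8}$. By $(ii)$ and $(iii)$, $|\cR\bX|_\infty\le C(K+\log n)/n$.\qed

\section{Proof of Theorem \ref{thm:global} (arbitrary initialization)}\label{sec:proof2}

\subsection{Outline of the proof}

The barycenter is not stationary for $f_\kappa$, and we must exclude stationary points near it. At such a point, the derivative toward $I$ contains the signal $\theta\,\tr X$, of order $\theta$, and the noise $\<\cR I,X\>$. Cauchy--Schwarz bounds the noise only by $O(\sqrt n)$, which is far too large.

We avoid this bound by moving the base point. If the spike is removed, the objective has a maximizer on the affine hull of $\cB$. We construct an accurate approximation $X_*$ of it, and prove that all its entries are positive. The gradient of the noise part then almost vanishes at $X_*$, while the spike still pushes toward $I$ because $\tr X_*>0$.

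\subsection{Technical steps}

Work on the event of Proposition \ref{prop:spike} with $\eta=1$. Since $\theta\le K$, conditions \eqref{eq:cond} hold with $\delta=1$ for every $\kappa$ in \eqref{eq:window}.

\begin{lemma}[Interior base point]\label{lem:base}
With probability at least $1-n^{-5}$, the event above holds, and for every $\kappa$ in \eqref{eq:window} there is $X_*\in\cB$ with
\[
|nX_*-J|_\infty\le\frac12,\qquad\|\cP\cS X_*\|\le\varepsilon:=\frac1{10\sqrt n}.
\]
\end{lemma}

The proof is in Section \ref{sec:base}. Fix $X\in\cB$ and let $\alpha=\tr X/n$.

\medskip\noindent$\bullet$ \emph{Large overlap.}
If $\alpha\ge1/2$, Lemma \ref{lem:ascent}$(b)$ with $X_\circ=0$ gives $\gap(X)\ge(n-\tr X)/4$.

\medskip\noindent$\bullet$ \emph{Small overlap.}
Suppose $\alpha\le1/2$. Put $W=I-X_*$ and $D=X-X_*-\alpha W$. Both lie in $\T$, and $\|W\|\le\sqrt{2n}$. The direction $\Delta=\alpha W-D$ is feasible, since $X+\Delta=X_*+2\alpha W\in\cB$. Moreover,
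\[
\tr\Delta=n\alpha+(1-2\alpha)\tr X_*\ge n\alpha,\qquad\tr D=-(1-\alpha)\tr X_*\le-\tfrac14 .
\]
The second relation gives $\|D\|^2\ge1/(16n)$. Expanding $\<I,\cS I\>$ with $I=X_*+W$, we obtain
\[
\<W,\cS W\>\le\<I,\cS I\>+2\varepsilon\|W\|\le\Big(\kappa+\frac1{100}\Big)n+1\le\Big(\theta-\frac12\Big)n .
\]
Now $\nabla f_\kappa(X)=\theta\alpha I-\cS(X_*+\alpha W+D)$, and so
\begin{align*}
\<\nabla f_\kappa(X),\Delta\>&=\theta\alpha\,\tr\Delta-\alpha^2\<W,\cS W\>+\<D,\cS D\>-\<\cS X_*,\Delta\>\\
&\ge\frac{n\alpha^2}2+\|D\|^2-\varepsilon\big(\sqrt{2n}\,\alpha+\|D\|\big)\\
&\ge\frac12\|D\|^2-\frac32\varepsilon^2\ \ge\ \frac1{64n}.
\end{align*}
This proves \eqref{eq:gap}. The maximizer of $f_\kappa$ is stationary, so $I$ is the only stationary point.

\medskip\noindent$\bullet$ \emph{Frank--Wolfe.}
We have $\|\cH\|_\op\le2\theta$, and the squared diameter of $\cB$ is $2n$. A step of length $s$ therefore gains at least $s\,\gap(X)-2\theta ns^2$. While $\gap(X)\ge1/(64n)$, the choice $s=1/(256\theta n^2)$ gains at least $c/(\theta n^3)$. As $|f_\kappa|\le\theta n$ on $\cB$, this can happen only $O(\theta^2n^4)$ times. Once $\gap(X)<1/(64n)$, inequality \eqref{eq:gap} gives $\|X-I\|_1=2(n-\tr X)<1/(8n)$.\qed

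\subsection{Proof of Lemma \ref{lem:base} (interior base point)}\label{sec:base}

We first bound the entries of $G^s\one$, where $G$ is the scalar matrix of Section \ref{sec:spike}.

\begin{lemma}\label{lem:loo}
For $0\le s\le2\log n$, $\log n\le p\le10\log n$ and every $i$, we have $\|(G^s\one)_i\|_{L^p}\le C4^s\sqrt{\log n}$.
\end{lemma}

\begin{proof}
Let $z$ be the $i$-th column of $G$, and let $\widetilde G$ be $G$ with row and column $i$ set to zero. Then $z$ and $\widetilde G$ are independent, and $\|\widetilde G\|_\op\le\|G\|_\op$. Splitting each walk at its last visit to $i$ gives
\[
(G^s\one)_i=(G^s)_{ii}+\sum_{u=0}^{s-1}(G^{s-1-u})_{ii}\,\<z,w_u\>,\qquad w_u=\widetilde G^u\one .
\]
All moments of $\|G\|_\op$ used below have order at most $\log^3n$, so Lemma \ref{lem:wigner} bounds the corresponding norms by $3$. By H\"older's inequality,
\begin{equation}\label{eq:loo1}
\|(G^s\one)_i\|_{L^p}\le3^s+\sum_{u<s}3^{s-1-u}\|\<z,w_u\>\|_{L^{2p}}.
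\end{equation}
Apply Bernstein's inequality in moment form, conditionally on $\widetilde G$. Since $\|w_u\|_2\le\sqrt n\|G\|_\op^u$, this yields
\begin{equation}\label{eq:loo2}
\|\<z,w_u\>\|_{L^{2p}}\le C\sqrt p\,3^u+\frac{CpK}{\sqrt n}\big\||w_u|_\infty\big\|_{L^{2p}}.
\end{equation}

We use these bounds twice. First, $|w_u|_\infty\le\|w_u\|_2$ gives the crude estimate $\|(G^s\one)_i\|_{L^p}\le C(s+1)3^spK$, valid for all $2\le p\le20\log n$. The same argument applies to $\widetilde G$. Since $n^{1/(2p)}\le e$, it follows that
\[
\big\||w_u|_\infty\big\|_{L^{2p}}\le C(u+1)3^upK .
\]
Second, substitute this into \eqref{eq:loo2}. The last term there is at most $C(u+1)3^up^2K^2/\sqrt n\le(u+1)3^u$, because $K\le n^{1/5}$. Now \eqref{eq:loo1} gives the bound $C(s+1)^23^s\sqrt p$.
\end{proof}

Let $L=\lceil\log n\rceil$ and define
\[
X_*=\frac1n\sum_{t=0}^L\kappa^{-t}(\cP\cN)^tJ .
\]
The terms with $t\ge1$ lie in $\T$, so all row and column sums of $X_*$ equal one.

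\medskip\noindent$\bullet$ \emph{The term $t=1$.}
We have $|\cP X|_\infty\le4|X|_\infty$. By Proposition \ref{prop:spike}$(iii)$, $\kappa^{-1}|\cP\cN J|_\infty\le1/4$ if $C_0$ is large.

\medskip\noindent$\bullet$ \emph{The terms $t\ge2$.}
The entries of $I-\bX$ are bounded in absolute value by those of $I+\bX$. Put $v_t=((I+\bX)G)^t\one$. Lemma \ref{lem:compare} applies with $F=((\cP\cN)^tJ)_{ia}$ and $\overline F=(v_t)_i(v_t)_a$. Let $q$ be an even integer in $[\log n,\log n+2)$. Then
\[
\|F\|_{L^q}\le\max_i\|(v_t)_i\|_{L^{2q}}^2 .
\]
Unrolling the definition of $v_t$ gives
\[
v_t=G^t\one+\sum_{u<t}c_u\,G^{t-1-u}\one,\qquad c_u=\frac1n\<\one,Gv_u\>,\qquad|c_u|\le2^u\|G\|_\op^{u+1}.
\]
By H\"older's inequality and Lemma \ref{lem:loo}, $\|(v_t)_i\|_{L^{2q}}\le C6^t\sqrt{\log n}$. Markov's inequality and a union bound then show that, with probability at least $1-n^{-7}$,
\[
|(\cP\cN)^tJ|_\infty\le C\,36^t\log n\qquad\text{for all }2\le t\le L .
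\]
This event does not depend on $\kappa$. On it, the terms $t\ge2$ contribute at most $C(\log n)/\kappa^2\le1/4$ to $|nX_*-J|_\infty$. Hence $|nX_*-J|_\infty\le1/2$, and $X_*\in\cB$.

\medskip\noindent$\bullet$ \emph{The residual.}
The sum telescopes:
\[
\cP(\kappa-\cN)X_*=-\frac1n\kappa^{-L}(\cP\cN)^{L+1}J .
\]
Its norm is at most $5(5/\kappa)^L\le n^{-2}$. By Proposition \ref{prop:spike}$(ii)$, $\|\cE X_*\|\le CK/n$. The two bounds add up to less than $\varepsilon$.\qed

\appendix

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{app:gauss}

\noindent{\bf Constant noise.}
Suppose $\mu$ has density $\ell\in L^2(\mu_1\otimes\mu_2)$. Partition each axis into finitely many cells of positive mass, and let $\ell'$ be the conditional expectation of $\ell$ given the product partition. Then $k=(\ell'-1)/\|\ell'-1\|_{L^2}$ is an affinity, and $\theta=\|\ell'-1\|_{L^2}$. Along a generating sequence of partitions, martingale convergence gives $\theta^2\to\chi^2(\mu\|\mu_1\otimes\mu_2)$. If the divergence is infinite, the same construction gives $\theta\to\infty$.

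In model \eqref{eq:gauss} the weights have correlation $\rho=(1+\sigma^2)^{-1/2}$, and the divergence is $\rho^2/(1-\rho^2)=\sigma^{-2}$. For $\sigma<1/4$ a fine enough partition therefore has $\theta>4$, and Theorem \ref{thm:const} applies.

\medskip\noindent{\bf Arbitrary initialization.}
Multiply $B$ by $\rho$, so that both marginals are standard normal. Let $r=\lceil C_1\log n\rceil$ with $C_1\ge1$, and put $R=\frac12\sqrt{\log n}$ and $h=R/r$. Divide $[0,R)$ into intervals $I_1,\dots,I_r$ of length $h$, and let $I_0$ be the rest of the line. With $p_s$ the Gaussian mass of $I_s$, set
\[
k(x,y)=\frac1{\sqrt r}\Big(\sum_{s=0}^r\frac{1_{I_s}(x)1_{I_s}(y)}{p_s}-1\Big).
\]
The bracket is the kernel of an orthogonal projection of rank $r$ that annihilates constants. So $k$ is an affinity with $\beta=r^{-1/2}$. Since $p_s\ge hn^{-1/8}/\sqrt{2\pi}$, we have $K\le n^{1/5}$.

Assume $\sigma\le h/100$; this is implied by $\sigma\le c/\sqrt{\log n}$ for a suitable $c=c(C_1)$. A matched pair has the form $(x,y)$ with $y=\rho(x+\sigma Z)$. Note that $hR\le1/4$. If $x\in[0,R)$ and $|Z|\le5$, then
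\[
|y-x|\le\sigma^2R/2+5\sigma<h/10 .
\]
For $s\ge1$, the Gaussian density varies on $I_s$ by a factor of at most $e^{1/4}$. So, given $x\in I_s$, the point $x$ lies in the middle four fifths of $I_s$ with probability at least $0.8e^{-1/4}$. It follows that $\prob(y\in I_s\mid x\in I_s)\ge0.6$, and
\[
\theta\ge\frac{0.6r-1}{\sqrt r}\ge\frac{\sqrt r}2 .
\]
For $C_1$ large, $\kappa=\sqrt r/4$ satisfies \eqref{eq:window}, and Theorem \ref{thm:global} applies.\qed

\section{Proof of Proposition \ref{prop:edge} and Theorem \ref{thm:signed}}\label{app:lower}

\subsection{Proof of Proposition \ref{prop:edge}}

For fixed $p$, expand ${\rm Tr}\,\cN^p$ as a sum over pairs of closed walks of length $p$. A pair contributes to the expectation only if each edge is used at least twice in total. Its union then has at most $p$ edges and at most two components, hence at most $p+2$ vertices. Equality holds only for two vertex-disjoint trees, with each edge traversed exactly twice. These pairs determine the limit of $n^{-2}\E\,{\rm Tr}\,\cN^p$, which is zero for odd $p$.

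For $p=2m$, each walk has one of $C_m$ shapes, where $C_m$ is the Catalan number. Every edge variable enters exactly two factors, so the factors form disjoint cycles. A cycle of $2l$ factors integrates to ${\rm Tr}(kk^*)^l$. This number lies in $[0,1]$, and equals one if $l=1$ or if $k$ has rank one. When the two shapes coincide, every cycle has $l=1$. The limiting moment is therefore between $C_m$ and $C_m^2$, and equals $C_m^2$ in the rank-one case.

The expected spectral distribution thus converges to a symmetric, compactly supported law. Its upper edge is at least $2$, and equals $4$ in the rank-one case. Resampling edges at one vertex changes $\cN$ by an operator of rank at most $4n$. By the bounded differences inequality, the fraction of eigenvalues above any given level concentrates around its mean. Finally, $\cM-\cN$ is a rank-one operator plus one of norm $o(1)$.\qed

\subsection{Proof of Theorem \ref{thm:signed}}

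Suppose $4<\kappa<\theta$. Lemma \ref{lem:ascent} with $X_\circ=0$, together with $f_\kappa(-X)=f_\kappa(X)$, excludes all stationary points except $0$ and $\pm I$. The origin is stationary, and $\pm I$ are the maximizers.

Suppose now that $\theta<2$. Then $\kappa>\theta$ or $\kappa<2$. If $\kappa>\theta$, Proposition \ref{prop:spike}$(iv)$ gives $\<\nabla f_\kappa(I),-I\>=(\kappa-\theta+o(1))n>0$, so $I$ is not stationary.

If $\kappa<2$, then with probability tending to one the span $E$ of the positive eigenspaces of $\cH$ has dimension at least two. The set $\mathcal U=\{X\in\cB_\pm:f_\kappa(X)>0\}$ is then connected. Indeed, any of its points can be scaled into a small ball around $0$ and then moved into $E\setminus\{0\}$, without leaving $\mathcal U$.

Assume that the stationary points are exactly $0$ and $\pm I$. Then $\pm I$ are the only maximizers, and they belong to $\mathcal U$. The map $\Phi(X)={\rm Proj}_{\cB_\pm}(X+\cH X/\|\cH\|_\op)$ is continuous, its fixed points are the stationary points, and
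\[
f_\kappa(\Phi X)\ge f_\kappa(X)+\tfrac12\|\cH\|_\op\|\Phi X-X\|^2 .
\]
Along an orbit in $\mathcal U$ the steps tend to zero, and every limit point is stationary with $f_\kappa>0$. So the orbit converges to $I$ or to $-I$.

For small $\gamma>0$, the set $\{f_\kappa>f_\kappa(I)-\gamma\}$ splits into small neighborhoods of $I$ and $-I$. By the displayed inequality, each is invariant under $\Phi$. The two basins of attraction are unions of preimages of these neighborhoods. They are thus disjoint, nonempty and relatively open, and they cover $\mathcal U$. This contradicts connectedness.\qed

\end{document}
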